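\documentclass[11pt]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{{\noindent \sc Proof.}}{\hfill $\Qed$\medskip}

\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\p}{\wp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large ON SPLIT 2-COVERS OF CUBIC SYMMETRIC GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let an arc-transitive group $G$ of automorphisms of a cubic graph lift along a chain of $2$-covers. Feng, Kutnar, Malni\v c and Maru\v si\v c proved that at most two of the covers are split, and that if two are split, then exactly one of them is split-transitive and $G$ is $2$-, $3$- or $5$-regular.

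A short proof is given here, which assumes only Tutte's theorem on $s$-regularity. The type of a cover is read off from the values that homomorphisms to $\ZZ_2$ take at two elements of the lifted group. A split cover then marks the first appearance in the chain either of a bipartite graph or of a vertex-transitive subgroup of index $2$, and each can appear for the first time only once. The criterion of the same authors for the existence of a transitive complement is also given a short proof.
\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

Graphs in this paper are finite, simple and connected, and groups act on the right. A {\em $2$-cover} is a graph homomorphism $\p\colon \tX\to X$ which is two-to-one on vertices and bijective on each neighbourhood. Above each edge of $X$ lie two disjoint edges, so interchanging the two vertices of every fibre is an automorphism $c$ of $\tX$. It generates the group of covering transformations.

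An automorphism $\tilde g$ of $\tX$ is a {\em lift} of $g\in\Aut X$ if $\tilde g\p=\p g$. When every element of $G\le\Aut X$ has a lift, $\p$ is {\em $G$-admissible}. The lifts then form a group $\tG$ in which $c$ is central, and $\tG/\la c\ra\cong G$. A {\em complement} is a subgroup of index $2$ in $\tG$ which does not contain $c$, and $\p$ is {\em split} (or {\em $G$-split}) if a complement exists.

Suppose that $G$ is vertex-transitive. Every orbit of a complement then meets every fibre. So a complement is either {\em transitive} on the vertices of $\tX$, or has two orbits, each meeting every fibre once, in which case it is called {\em sectional}. Following Feng, Kutnar, Malni\v c and Maru\v si\v c \cite{FKMM}, a split cover is called {\em split-transitive}, {\em split-sectional} or {\em split-mixed} according as it has complements of the first kind only, of the second kind only, or of both kinds. For later work on split lifts see \cite{MP,PS}.

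Our main purpose is to simplify the proof of \cite[Theorem~5.3]{FKMM}, by which a chain of $2$-covers of a cubic symmetric graph has at most two split members. The only earlier proof known to us is the original one. It rearranges the chain, by means of an interchange lemma, so that the split-transitive covers come first. It then excludes two such covers in succession, separately for each $s$, using results of Djokovi\'c and Miller \cite{DM} and of Conder and Nedela \cite{CN} on subgroups of $s$-regular groups. The proof below needs no rearrangement and none of these classification results. They are replaced by the fact that any two of the three nonzero vectors of $\ZZ_2^2$ add up to the third.

Section~\ref{sec:examples} fixes terminology and illustrates the idea. Sectional complements are treated in Section~\ref{sec:sectional} and transitive ones in Section~\ref{sec:transitive}, where we also reprove Theorems~4.1 and~4.2 of \cite{FKMM}. The theorem on chains follows in Section~\ref{sec:chains}, and Section~\ref{sec:remarks} shows that it does not extend to all valencies. No result of \cite{FKMM} is used in the proofs.

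\section{Examples}
\label{sec:examples}

An {\em $s$-arc} is a walk $(v_0,\ldots,v_s)$ with $v_{i-1}\ne v_{i+1}$ for $0<i<s$. An automorphism {\em fixes} it if it fixes each $v_i$. A group of automorphisms is {\em $s$-regular} if it acts regularly on the $s$-arcs. The only result on cubic graphs that we quote is the following.

\begin{proposition}[Tutte \cite{T47,T59}; see also \cite{DM}]
\label{tutte}
Every arc-transitive group of automorphisms of a cubic graph is $s$-regular for some $s$ with $1\le s\le5$.
\end{proposition}

An $s$-regular group $G$ of a cubic graph $X$ has order $3\cdot2^{s-1}|V(X)|$. The stabilizer of an $(s-1)$-arc in $G$ is nontrivial, since such an arc extends to an $s$-arc in more than one way. If $G$ lifts along a $2$-cover, then $\tG$ is $s$-regular too, because each $s$-arc of $X$ has exactly two lifts and $c$ interchanges them.

For brevity, a vertex-transitive subgroup of index $2$ in a group of automorphisms will be called a {\em transitive half} of that group. The covers in the next two examples are those of \cite[Section~2]{FKMM}.

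\begin{example}
\label{ex:cube}
{\rm
Identifying antipodal vertices of the cube gives a $2$-cover of $K_4$, along which $S_4$ lifts to the $2$-regular group $S_4\times\la c\ra$. Let $t$ be a reflection fixing both ends of an edge of the cube. The lifted group has three subgroups of index $2$, which are told apart by $c$ and $t$. The group of an inscribed tetrahedron contains $t$ but not $c$, and is a sectional complement. The rotation group contains neither, and is a transitive complement. The group $A_4\times\la c\ra$ contains $c$ but not $t$, and is the lift of the transitive half $A_4$ of $S_4$. Proposition~\ref{three} shows that this pattern is general.
}
\end{example}

\begin{example}
\label{ex:dodeca}
{\rm
Identifying antipodal vertices of the dodecahedron gives a $2$-cover of the Petersen graph, along which the $2$-regular group $A_5$ lifts to $A_5\times\la c\ra$. The only complement is the rotation group, so this cover is split-transitive. The dodecahedron is not bipartite, and its canonical double cover (see below) continues the chain with a second split cover. Thus the bound in Theorem~\ref{main} is attained.
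}
\end{example}

\section{Sectional complements}
\label{sec:sectional}

The {\em canonical double cover} of a non-bipartite graph $X$ is the projection onto $X$ of the direct product $X\times K_2$. The following is a form of \cite[Proposition~3.3]{FKMM}, proved here without voltages. It holds in any valency.

\begin{proposition}
\label{sectional}
Let $\p\colon\tX\to X$ be a $G$-admissible $2$-cover, with $G$ arc-transitive. Then $\p$ has a sectional complement if and only if $\tX$ is bipartite and $X$ is not. In that case $\p$ is the canonical double cover.
\end{proposition}

\begin{proof}
The two orbits of a sectional complement are interchanged by $c$, so they form a $\tG$-invariant partition. Some edge joins the two orbits, and since $\tG$ is arc-transitive, every edge does. Hence $\tX$ is bipartite. A path from a vertex $x$ to $x^c$ has odd length and projects to a closed walk, so $X$ is not bipartite.

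Conversely, let $\tX$ be bipartite and $X$ not. A closed walk of odd length in $X$ lifts to a walk which cannot be closed, so $c$ interchanges the two parts of $\tX$. The subgroup of $\tG$ preserving each part is therefore a sectional complement. Sending a vertex to its projection and its part identifies $\tX$ with $X\times K_2$.
\end{proof}

\section{Transitive complements}
\label{sec:transitive}

We first show that a single element decides whether a subgroup of index $2$ is vertex-transitive. For $s\ge2$ this element is a canonical involution in the sense of Kutnar and Maru\v si\v c \cite{KM}. The ingredients of the lemma are known. That a transitive half is $(s-1)$-regular is noted in \cite{FKMM}. The exclusion of $s=4$ is due to Djokovi\'c and Miller \cite{DM}, and the direct argument we give for it is essentially the one in \cite[Proposition~3.4]{KM}.

\begin{lemma}
\label{half}
Let $G$ be an $s$-regular group of automorphisms of a cubic graph, let $1\ne t\in G$ fix an $(s-1)$-arc, and let $M$ be a subgroup of index $2$ in $G$. Then $M$ is vertex-transitive if and only if $t\notin M$. In that case $M$ is $(s-1)$-regular and $s\in\{2,3,5\}$.
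\end{lemma}

\begin{proof}
Let $v$ be a vertex fixed by $t$. If $t\notin M$, then $G=G_vM$, so $M$ is vertex-transitive.

Conversely, let $M$ be vertex-transitive. Then $M_v$ has index $2$ in $G_v$, so on the three neighbours of $v$ it has either one orbit or two orbits of equal size. The latter is impossible, and so $M$ is arc-transitive. By Proposition~\ref{tutte} and a comparison of orders, $s\ge2$ and $M$ is $(s-1)$-regular. In particular, $t\notin M$.

It remains to exclude $s=4$. In this case let $u_1,u_2,u_3$ be the neighbours of $v$. Choose $1\ne g\in M$ fixing the $2$-arc $(u_2,v,u_1)$, and $1\ne h\in G$ fixing a $3$-arc $(u_2,v,u_1,w)$. Both also fix $u_3$. Let $i\in\{2,3\}$, and let $x_i\ne v$ be a neighbour of $u_i$. Then $g$ moves $x_i$, as it cannot fix the $3$-arc $(u_1,v,u_i,x_i)$, and $h$ moves $x_i$, as it cannot fix the $4$-arc $(w,u_1,v,u_i,x_i)$. So both send $x_i$ to the remaining neighbour of $u_i$. Thus $g$ and $h$ agree on the $4$-arc $(x_2,u_2,v,u_3,x_3)$, and $g=h$. But $h$ fixes a $3$-arc and $g$ does not.
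\end{proof}

The next proposition is the key step. That (b) and (c) are equivalent in the presence of (a) is \cite[Proposition~3.2]{FKMM}. What shortens the proof of Theorem~\ref{main} is the remaining implication, from (b) and (c) to (a).

\begin{proposition}
\label{three}
Let $\p\colon\tX\to X$ be a $G$-admissible $2$-cover, with $X$ cubic and $G$ arc-transitive. Any two of the following statements imply the third:
\begin{itemize}
\item[{\rm(a)}] $\p$ has a sectional complement;
\item[{\rm(b)}] $\p$ has a transitive complement;
\item[{\rm(c)}] $G$ has a transitive half.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tG$ be $s$-regular, and let $1\ne t\in\tG$ fix an $(s-1)$-arc of $\tX$. Consider the subgroup
$$
W=\{(\chi(c),\chi(t))\ |\ \chi\colon\tG\to\ZZ_2\ \hbox{a homomorphism}\}
$$
of $\ZZ_2^2$. The subgroups of index $2$ in $\tG$ are the kernels of the nonzero $\chi$. By Lemma~\ref{half}, such a kernel is vertex-transitive exactly when $\chi(t)=1$. If $\chi(c)=1$, the kernel is a complement. If $\chi(c)=0$, it is the lift of a subgroup of index $2$ in $G$, and it is transitive on $\tX$ exactly when that subgroup is transitive on $X$. Hence (a), (b) and (c) say, respectively, that $W$ contains $(1,0)$, $(1,1)$ and $(0,1)$. Each of these vectors is the sum of the other two.
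\end{proof}

The rest of this section is not needed for the theorem on chains. A transitive complement is a transitive half of $\tG$, so Lemma~\ref{half} and Proposition~\ref{sectional} give \cite[Theorem~4.1]{FKMM} at once.

\begin{corollary}
If $G$ is a $1$-regular or $4$-regular group of automorphisms of a cubic graph, then a $G$-split $2$-cover has no transitive complement, and is the canonical double cover.
\end{corollary}

For the other values of $s$ we use the coset graphs of Sabidussi \cite{S}; see also \cite[Lemma~2.1]{LZ}. Let $L$ be a subgroup of a finite group $G$, and let $b\in G\setminus L$ satisfy $b^2\in L$ and $\la L,b\ra=G$. The graph $\Cos(G,L,LbL)$ has the cosets $Lg$ as vertices, the neighbours of $Lg$ being the cosets $Lb\ell g$ with $\ell\in L$. It is connected, has valency $|L:L\cap L^b|$, and $G$ acts on it arc-transitively by right multiplication. Every connected graph with an arc-transitive group $G$ arises in this way, with $L$ the stabilizer of a vertex and $b$ any element reversing an arc at that vertex.

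The following is \cite[Theorem~4.2]{FKMM}. Its sufficiency part was proved there by building a second coset graph, over $G\times\ZZ_2$, and computing in the vertex stabilizers for each $s$. It is enough to check that the natural map is bijective on one neighbourhood. This check is a case of the covering criterion of Li and Zhu \cite[Theorem~1.2]{LZ}, and we include it.

\begin{theorem}
\label{coset}
Let $G$ be an $s$-regular group of automorphisms of a cubic graph $X$, with $s\in\{2,3,5\}$, and let $\{u,v\}$ be an edge. A $G$-split $2$-cover of $X$ with a transitive complement exists if and only if some subgroup $L$ of index $2$ in $G_u$ and some $b\in G$ interchanging $u$ and $v$ satisfy
$$
b^2\in L,\qquad \la L,b\ra=G,\qquad |L:L\cap L^b|=3.
$$
Up to isomorphism, the covering graphs are the graphs $\Cos(G,L,LbL)$ given by these pairs $(L,b)$.
\end{theorem}

\begin{proof}
Given such a cover, identify $G$ with a transitive complement, and choose an arc $(\tilde u,\tilde v)$ above $(u,v)$. The group $G_u$ is transitive on the fibre of $u$, so $L=G_{\tilde u}$ has index $2$ in it. By Lemma~\ref{half}, $G$ is arc-transitive on $\tX$, so some $b\in G$ interchanges $\tilde u$ and $\tilde v$, and hence $u$ and $v$. Then $\tX\cong\Cos(G,L,LbL)$, and the three conditions hold because $b^2$ fixes $\tilde u$ and $\tX$ is connected and cubic.

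Conversely, given $L$ and $b$, the graph $\tX=\Cos(G,L,LbL)$ is connected and cubic. The map $\p\colon Lg\mapsto u^g$ is two-to-one and commutes with the action of $G$. It sends the neighbours $Lb\ell$ of $L$ to the vertices $v^\ell$, $\ell\in L$. These are all three neighbours of $u$, since a subgroup of index $2$ in $G_u$ is transitive on them. So $\p$ is bijective on the neighbourhood of $L$, and therefore on every neighbourhood. Thus $\p$ is a $2$-cover, and the right multiplications by elements of $G$ form a transitive complement.
\end{proof}

\section{Chains of $2$-covers}
\label{sec:chains}

Let $G\le\Aut X$. A chain of $2$-covers
$$
X_n\stackrel{\p_n}{\to}X_{n-1}\to\cdots\to X_1\stackrel{\p_1}{\to}X_0=X
$$
is {\em $G$-admissible} if there are groups $G=G_0,G_1,\ldots,G_n$ such that $G_{i-1}$ lifts along $\p_i$ to $G_i$ for each $i$. The type of $\p_i$ is always taken relative to $G_{i-1}$. We can now prove \cite[Theorem~5.3]{FKMM}.

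\begin{theorem}
\label{main}
Let $G$ be an arc-transitive group of automorphisms of a cubic graph. A $G$-admissible chain of $2$-covers has at most two split members. If it has two, then one is split-transitive, the other is split-sectional or split-mixed, and $G$ is $s$-regular with $s\in\{2,3,5\}$.
\end{theorem}

\begin{proof}
Every split cover either has a sectional complement or is split-transitive. We show that each kind occurs at most once.

If $\p_i$ has a sectional complement, then $X_i$ is bipartite by Proposition~\ref{sectional}, and so is every later graph in the chain. By the same proposition, no later cover has a sectional complement.

If $\p_i$ is split-transitive, then any of its complements is a transitive half of $G_i$, and this lifts to a transitive half of every later group. By Proposition~\ref{three}, a later cover with a transitive complement also has a sectional one. So no later cover is split-transitive.

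Finally, if $G$ is $s$-regular, then so is every $G_i$. If two covers are split, then one is split-transitive, so some $G_i$ has a transitive half, and $s\in\{2,3,5\}$ by Lemma~\ref{half}.
\end{proof}

The argument also shows that the two ends of a chain determine which kinds of split cover it contains.

\begin{corollary}
A chain as in Theorem~\ref{main} contains a cover with a sectional complement if and only if $X_n$ is bipartite and $X_0$ is not. It contains a split-transitive cover if and only if $G_n$ has a transitive half and $G_0$ does not.
\end{corollary}

\begin{proof}
Both properties pass from each term of the chain to the next. So the first assertion follows from Proposition~\ref{sectional}. For the second, it suffices to show that $\p_i$ is split-transitive exactly when $G_i$ has a transitive half and $G_{i-1}$ has none. In the notation of the proof of Proposition~\ref{three}, both statements say that $W=\{(0,0),(1,1)\}$.
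\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

The abstract of \cite{FKMM} states the bound of two without a restriction on the valency, whereas the theorem proved there assumes that the graph is cubic. Some such assumption is needed. Let $D\to P$ be the cover of Example~\ref{ex:dodeca}, let $m\ge1$, and form the direct products
$$
X_i=D^i\times P^{m-i},\qquad G_i=(A_5\times\ZZ_2)^i\times A_5^{m-i}\qquad(0\le i\le m).
$$
A direct product of connected non-bipartite graphs is connected and non-bipartite \cite{W}, and $G_i$ is arc-transitive on $X_i$. Applying $D\to P$ in the $i$-th coordinate gives a split $2$-cover $X_i\to X_{i-1}$ along which $G_{i-1}$ lifts to $G_i$. By Proposition~\ref{sectional} it is split-transitive. Adding the canonical double cover of $X_m$, we obtain a chain of $m+1$ split covers in valency $3^m$.

In every valency, a chain has at most one member with a sectional complement. This leaves the following case of \cite[Problem~6.1]{FKMM}.

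\begin{problem}
For which $k>3$ does every $G$-admissible chain of $2$-covers of a graph of valency $k$, with $G$ arc-transitive, contain at most one split-transitive cover?
\end{problem}

\end{document}
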